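\documentclass{amsart}

\usepackage{amssymb,amsmath,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\wedges}{\wedge \cdots \wedge}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\title[The threshold in Federer's product question]{A calibration on $\mathbf R^{12}$ and the threshold in Federer's product question}
\author{Claude}
\date{Autonomous unpublished manuscript}

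\begin{document}

\begin{abstract}
Z\"ust showed that the comass is not multiplicative on orthogonally supported forms, using a self-dual calibration on $\R^{16}$ whose square is $294\vol$. We give self-dual calibrations with square $310\vol$ on $\R^{16}$ and $68\vol$ on $\R^{12}$. The second one is a counterexample in degree $6$, and we prove that this is the exact threshold: the comass is multiplicative for all pairs of $k$-forms on two orthogonal copies of $\R^n$ if and only if $\min\{k,n-k\}\leq 5$. The positive part rests on the sharp inequality $|\alpha|^2\leq 7\|\alpha\|^2$ for $3$-forms on $\R^8$.
\end{abstract}

\maketitle

\section{Introduction}

The comass $\|\alpha\|$ of a form $\alpha\in\ext^k\R^n$ is its largest value on an oriented unit $k$-plane. Following Harvey and Lawson \cite{HL}, a closed differential form of pointwise comass at most one is called a calibration. A submanifold on which a calibration restricts to the volume form is said to be calibrated, and it has least volume in its homology class. We are concerned with constant calibrations whose Euclidean norm $|\alpha|$ is large.

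The main theorem of Z\"ust \cite[Theorem~1.1]{Z} provides a self-dual calibration $\Phi\in\ext^8\R^{16}$ with $\Phi^2=294\vol$, assembled from K\"ahler and holomorphic volume forms. We use instead the three K\"ahler forms $\omega_1,\omega_2,\omega_3$ of $\bH^n\cong\R^{4n}$ and substitute them into the homogeneous Chebyshev polynomial
\[
T_n(x)\coloneqq\sum_j(-1)^j\binom{n}{2j}x_1^{n-2j}(x_2^2+x_3^2)^j,\qquad x\in\R^3 .
\]

\begin{Thm}
\label{thm:main}
For every $n\geq1$, the form
\[
\Psi_n\coloneqq\tfrac1{n!}\,T_n(\omega_1,\omega_2,\omega_3)\in\ext^{2n}\R^{4n}
\]
is self-dual, has comass one, and satisfies
\[
\Psi_n^2=\frac{2n^2-1}{2n-1}\binom{2n}{n}\vol .
\]
In particular, $\Psi_3^2=68\vol$ on $\R^{12}$ and $\Psi_4^2=310\vol$ on $\R^{16}$.
\end{Thm}

Here $\Psi_1$ is a K\"ahler form and $\Psi_2$ is a Cayley form. Calibrations that are polynomials in $\omega_1,\omega_2,\omega_3$ were studied by Bryant and Harvey \cite{BH}, whose examples include $\Psi_2$, and by Grantcharov and Verbitsky \cite{GV}. The choice of $T_n$ is suggested by its extremal properties among symmetric tensors, found by Agrachev, Kozhasov and Uschmajew \cite{AKU}.

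For $\alpha\in\ext^k\R^m$ and $\beta\in\ext^l\R^n$, let $\alpha\times\beta$ be the wedge product of their pullbacks to $\R^m\times\R^n$. Federer's product question asks whether
\begin{equation}
\label{eq:federer}
\|\alpha\times\beta\|=\|\alpha\|\,\|\beta\| .
\end{equation}
In \cite[\S1.8.4]{F} it is phrased for the dual norm, the mass, and the identity is proved when one factor is simple. Morgan \cite[Theorem~5.1]{M} established \eqref{eq:federer} when one factor has degree or codegree at most $2$, and when both have degree $3$ or both have codegree $3$. The negative answer in \cite{Z} comes from the estimate
\begin{equation}
\label{eq:diagonal}
\|\alpha\times\alpha\|\geq 2^{-k}|\alpha^2|\qquad\text{for }\alpha\in\ext^k\R^{2k},
\end{equation}
see \cite[Proposition~1.3]{Z}. It holds because the isometric embedding $x\mapsto(x,x)/\sqrt2$ pulls $\alpha\times\alpha$ back to $2^{-k}\alpha^2$. Theorem~\ref{thm:main} therefore gives
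\[
\|\Psi_3\times\Psi_3\|\geq\tfrac{68}{64}>1
\qquad\text{and}\qquad
\|\Psi_4\times\Psi_4\|\geq\tfrac{310}{256}.
\]
Our principal result is that, for two forms of the same degree, neither the degree $6$ nor the dimension $12$ can be lowered.

\begin{Thm}
\label{thm:threshold}
Let $0\leq k\leq n$. The identity \eqref{eq:federer} holds for all $\alpha,\beta\in\ext^k\R^n$ if and only if $\min\{k,n-k\}\leq5$.
\end{Thm}

This is the case $(k,m)=(l,n)$ of the following statement.

\begin{Thm}
\label{thm:general}
For $0\leq k\leq m$ and $0\leq l\leq n$, set
\[
k_0\coloneqq\min\{k,n-l\},\qquad l_0\coloneqq\min\{l,m-k\}.
\]
\begin{enumerate}
\item If $k_0,l_0\leq5$, or if one of these numbers is at most $3$ and the other at most $7$, then \eqref{eq:federer} holds for all $\alpha\in\ext^k\R^m$ and $\beta\in\ext^l\R^n$.
\item If $k_0,l_0\geq6$, there are $\alpha\in\ext^k\R^m$ and $\beta\in\ext^l\R^n$ of comass one with $\|\alpha\times\beta\|\geq\frac{17}{16}$.
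\end{enumerate}
\end{Thm}

\begin{Cor}
\label{cor:consequences}
\leavevmode
\begin{enumerate}
\item The Cartesian product of two calibrated submanifolds, each of dimension at most $5$, is calibrated.
\item If $\xi\in\ext_k\R^m$ and $\eta\in\ext_l\R^n$ with $k,l\leq5$, then the mass of $\xi\wedge\eta$ in $\R^m\times\R^n$ is the product of the masses of $\xi$ and $\eta$.
\item If $m\leq9$, then \eqref{eq:federer} holds for all $k,l,n$.
\end{enumerate}
\end{Cor}

Two constants from systolic geometry are relevant here. They are $\mathrm{Wirt}_k$, the maximum of $|\alpha^2|/\|\alpha\|^2$ on $\ext^k\R^{2k}$ (see \cite{BKSW}), and $C_{n,k}$, the maximum of $|\alpha|/\|\alpha\|$ on $\ext^k\R^n$ (see \cite{HK}). By Theorem~\ref{thm:main},
\[
\mathrm{Wirt}_6\geq68\qquad\text{and}\qquad\mathrm{Wirt}_8\geq310 .
\]
Hebda and Katz \cite[\S3]{HK} give the value of every $C_{n,k}$ with $n\leq8$, apart from $C_{8,3}=C_{8,5}$. This missing value is the key to the positive part of Theorem~\ref{thm:threshold}.

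\begin{Thm}
\label{thm:seven}
Every $\alpha\in\ext^3\R^8$ satisfies $|\alpha|^2\leq7\|\alpha\|^2$, and the constant is sharp. That is, $C_{8,3}^2=7$.
\end{Thm}

\section{Preliminaries}

\subsection{Exterior algebras}

For a Euclidean space $X$, we write $\bG(X,k)$ for the set of simple unit $k$-vectors, which we also regard as oriented planes. Interior multiplication by $v$ is denoted by $\iota_v$. Restriction to a subspace and interior multiplication by a unit vector do not increase the comass. The coefficients of $\alpha\in\ext^k\R^n$ in the standard basis are written $\alpha_I$, where $I\subset\{1,\dots,n\}$ and $|I|=k$. For numbers $t_1,\dots,t_n$ we put $t_I\coloneqq\prod_{i\in I}t_i$.

It is convenient to index the constants $C_{n,k}$ by degree and codegree:
\[
\kappa(k,l)\coloneqq C_{k+l,k}^2=\max\bigl\{|\alpha|^2:\alpha\in\ext^k\R^{k+l},\ \|\alpha\|\leq1\bigr\}.
\]
The Hodge star preserves both norms, so $\kappa$ is symmetric. Pulling back by an orthogonal projection preserves them too, so $\kappa$ is nondecreasing in each variable. A $2$-form can be written as $\sum_i\lambda_iE_{2i-1}\wedge E_{2i}$ with orthonormal covectors $E_j$, and its comass is $\max_i|\lambda_i|$. Hence
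\begin{equation}
\label{eq:two_forms}
|\gamma|^2\leq r\|\gamma\|^2\qquad\text{for every $2$-form $\gamma$ with }\gamma^{r+1}=0 .
\end{equation}
The first values are $\kappa(0,l)=\kappa(1,l)=1$ and $\kappa(2,l)=\lfloor l/2\rfloor+1$.

The next lemma is the counting argument of \cite[Proposition~2.5]{HK}, where we keep track of the dimension lost under contraction.

\begin{Lem}
If $\alpha\in\ext^k\R^{k+l}$ has comass at most one and $S$ is a set of at most $k$ indices, then
\begin{equation}
\label{eq:contraction}
\sum_{I\supset S}\alpha_I^2\leq\kappa(k-|S|,l).
\end{equation}
Consequently, for $k\geq1$,
\begin{equation}
\label{eq:recursion}
\kappa(k,l)\leq\frac{k+l}{k}\,\kappa(k-1,l).
\end{equation}
\end{Lem}

\begin{proof}
Contract $\alpha$ with the basis vectors indexed by $S$. On the span of the remaining basis vectors, the result has degree $k-|S|$, codegree $l$ and comass at most one. Its squared norm is the left-hand side of \eqref{eq:contraction}. Summing over all singletons $S$ gives \eqref{eq:recursion}.
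\end{proof}

\subsection{Quaternionic K\"ahler forms}

We regard $\bH^m$ as a right vector space over $\bH$ with inner product $\langle v,w\rangle=\Re\sum_r\bar v_rw_r$, and identify $\Im\bH$ with $\R^3$. Each $u$ in the unit sphere $S^2\subset\Im\bH$ defines an orthogonal complex structure $v\mapsto vu$, whose K\"ahler form is
\[
\langle vu,w\rangle=(u_1\omega_1+u_2\omega_2+u_3\omega_3)(v,w).
\]
Forms of even degree commute. A homogeneous polynomial $P$ of degree $d$ on $\R^3$ thus defines a form $P(\omega)\coloneqq P(\omega_1,\omega_2,\omega_3)$ of degree $2d$.

Let $v$ be a unit vector and $L=v\bH$. In the coframe dual to $v,v\bi,v\bj,v\bk$, the restrictions of the $\omega_a$ to $L$ are
\[
\omega_1^L=E_{12}-E_{34},\qquad\omega_2^L=E_{13}+E_{24},\qquad\omega_3^L=E_{14}-E_{23}.
\]
We orient $L$ by $\vol_L\coloneqq-E_{1234}$. Then these forms are self-dual, and $\omega_a^L\wedge\omega_b^L=2\delta_{ab}\vol_L$. The space $\bH^m$ is oriented as the product of its coordinate lines.

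We have $\omega_a=\omega_a^L+\omega_a'$, where the $\omega_a'$ are the K\"ahler forms of $L^\perp\cong\bH^{m-1}$. Taylor's formula now yields
\begin{equation}
\label{eq:taylor}
P(\omega)=P(\omega')+\sum_{a=1}^3\omega_a^L\wedge(\partial_aP)(\omega')+\vol_L\wedge(\Delta P)(\omega'),
\end{equation}
where $\Delta$ is the Laplacian of $\R^3$.

\subsection{Homogeneous polynomials}

Kellogg's inequality \cite{Ke} states that a real homogeneous polynomial $P$ of degree $d$ satisfies $\max_{S^2}|\nabla P|\leq d\max_{S^2}|P|$. By iteration,
\begin{equation}
\label{eq:kellogg}
|\partial_{u_1}\cdots\partial_{u_d}P|\leq d!\,\max_{S^2}|P|\qquad\text{for }u_1,\dots,u_d\in S^2 .
\end{equation}

If $P$ has degree $2n$, the number $\Delta^nP$ does not change when $P$ is averaged over all rotations. Since $\Delta^n|x|^{2n}=(2n+1)!$, it follows that
\begin{equation}
\label{eq:mean}
\Delta^nP=\frac{(2n+1)!}{4\pi}\int_{S^2}P .
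\end{equation}

\section{Proof of Theorem~\ref{thm:main}}

We estimate the comass by splitting off one quaternionic line at a time. The line is adapted to the given plane by means of the following lemma.

\begin{Lem}
\label{lem:line}
Let $m\geq1$ and let $W\subset\bH^m$ be a real subspace of dimension at least $2m$. Then there are a unit vector $v\in W$ and $u\in S^2$ with $vu\in W$.
\end{Lem}

\begin{proof}
Choose $v_1,\dots,v_{2m}\in W$ linearly independent over $\R$. Right multiplication by $\C$ identifies $\bH$ with $\C^2$ and $\bH^m$ with $\C^{2m}$, and each map $a\mapsto v_ra$ is complex linear. Therefore $\det_{\C}[v_1a,\dots,v_{2m}a]$ is a homogeneous polynomial of degree $2m$ in $a\in\C^2$, and it vanishes at some $a\neq0$. This gives a relation
\[
\sum_rv_ra(x_r+y_r\bi)=0
\]
with real numbers $x_r,y_r$, not all zero. The vectors $w\coloneqq\sum_rx_rv_r$ and $v\coloneqq\sum_ry_rv_r$ lie in $W$ and are not both zero. The relation reads $w=-vu$ with $u\coloneqq a\bi a^{-1}\in S^2$. Thus $v\neq0$, and it remains to normalize $v$.
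\end{proof}

For a homogeneous polynomial $P$ of degree $d$, define
\[
N(P)\coloneqq\max\bigl\{|\partial_{u_1}\cdots\partial_{u_{d-2j}}\Delta^jP|:0\leq 2j\leq d,\ u_i\in S^2\bigr\}.
\]
Clearly $N(\Delta P)\leq N(P)$, and $N(\partial_uP)\leq N(P)$ whenever $|u|\leq1$. The last step of the next proof is a variant of the argument behind Morgan's torus lemma (see \cite{DHM}).

\begin{Lem}
\label{lem:comass}
On $\bH^m$, we have $\|P(\omega)\|\leq N(P)$.
\end{Lem}

\begin{proof}
We use induction on $m$, for all $P$ at once. The case $m=0$ is trivial. Let $m\geq1$ and $\xi\in\bG(\bH^m,2d)$. Either $\xi$ or its orthogonal complement has dimension at least $2m$. By Lemma~\ref{lem:line}, there is a real $2$-plane $D$, lying in a quaternionic line $L$, that is contained in $\xi$ or orthogonal to $\xi$.

We first claim that
\begin{equation}
\label{eq:split}
|P(\omega)(\sigma\wedge\tau)|\leq N(P)\,|\sigma||\tau|
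\end{equation}
for simple multivectors $\sigma$ in $L$ and $\tau$ in $L^\perp$. We may assume $|\sigma|=1$. By \eqref{eq:taylor}, the left-hand side vanishes if $\sigma$ has odd degree. If $\sigma$ has degree $0$, $2$ or $4$, it equals
\[
|P(\omega')(\tau)|,\qquad|(\partial_uP)(\omega')(\tau)|\qquad\text{or}\qquad|(\Delta P)(\omega')(\tau)|,
\]
respectively. In the middle case $u_a=\omega_a(\sigma)$, and $|u|\leq1$ because K\"ahler forms have comass one. So \eqref{eq:split} follows from the induction hypothesis.

Now write $\xi=\zeta\wedge\eta$, where $\zeta$ is a unit $2$-vector spanning $D$ if $D\subset\xi$, and $\zeta=1$ otherwise. In both cases $\eta$ is a plane of even dimension in $D^\perp$. If this dimension is zero, \eqref{eq:split} applies to $\xi$. If not, then $\eta$ has an orthonormal basis all of whose members, except possibly the first two, lie in $L^\perp$. This is because $L^\perp$ has codimension two in $D^\perp$. Thus
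\[
\eta=(a_1+b_1)\wedge(a_2+b_2)\wedge\eta_0,
\]
where $a_i\in L$, $b_i\in L^\perp$, $|a_i|^2+|b_i|^2=1$, and $\eta_0$ is a simple unit multivector in $L^\perp$. The two mixed terms have odd degree in $L$ and do not contribute. Hence \eqref{eq:split} gives
\begin{align*}
|P(\omega)(\xi)|&\leq|P(\omega)(\zeta\wedge a_1\wedge a_2\wedge\eta_0)|+|P(\omega)(\zeta\wedge b_1\wedge b_2\wedge\eta_0)|\\
&\leq N(P)\bigl(|a_1||a_2|+|b_1||b_2|\bigr)\leq N(P).\qedhere
\end{align*}
\end{proof}

\begin{Lem}
\label{lem:chebyshev}
$N(T_n)\leq n!$.
\end{Lem}

\begin{proof}
By \eqref{eq:kellogg}, it suffices to show that $|\Delta^jT_n|\leq n!/(n-2j)!$ on $S^2$ for $0\leq2j\leq n$. If $\theta$ is the angle between $x$ and $e_1$, then $T_n(x)=|x|^n\cos n\theta$. This settles $j=0$. For small real $t$, set
\[
R\coloneqq|tx-e_1|^2=(1-t|x|e^{\bi\theta})(1-t|x|e^{-\bi\theta}),
\qquad\text{so that}\qquad
\sum_{n\geq1}T_n(x)\frac{t^n}{n}=-\tfrac12\log R .
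\]
On $\R^3\setminus\{0\}$ we have $\Delta\log|y|=|y|^{-2}$ and $\Delta|y|^{-2j}=2j(2j-1)|y|^{-2j-2}$. For $j\geq1$, it follows that
\[
\sum_{n\geq1}\Delta^jT_n(x)\frac{t^n}{n}=-(2j-2)!\,t^{2j}R^{-j}.
\]
When $|x|=1$, the factorization of $R$ shows that the Taylor coefficients of $R^{-j}$ are bounded in modulus by those of $(1-t)^{-2j}$. Therefore
\[
|\Delta^jT_n(x)|\leq n\,(2j-2)!\binom{n-1}{2j-1}=\frac{n!}{(2j-1)\,(n-2j)!}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:comass} and~\ref{lem:chebyshev} give $\|\Psi_n\|\leq1$. On the subspace $\C^n\subset\bH^n$ the forms $\omega_2$ and $\omega_3$ vanish, so $\Psi_n$ restricts to the volume form $\omega_1^n/n!$. Hence $\|\Psi_n\|=1$.

Apply \eqref{eq:taylor} successively to the coordinate lines $L_1,\dots,L_n$. This expresses any $P(\omega)$ as a linear combination of products $\gamma_1\wedges\gamma_n$, in which $\gamma_r$ is $1$, $\omega_a^{L_r}$ or $\vol_{L_r}$. The coefficient of such a product is the constant $D_1\cdots D_nP$, where $D_r$ is the identity, $\partial_a$ or $\Delta$, respectively.

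For $P=T_n$ the products have degree $2n$, so the factors $1$ and the factors $\vol_{L_r}$ are equal in number. The Hodge star interchanges these two kinds of factors and fixes the others. No signs appear, as all degrees are even. The product so obtained has the same coefficient, and thus $\ast\Psi_n=\Psi_n$.

For $P=T_n^2$ the only product is $\vol$, with coefficient $\Delta^n(T_n^2)$. By \eqref{eq:mean},
\[
\Psi_n^2=\frac{(2n+1)!}{(n!)^2}\left(\frac12\int_0^\pi\cos^2(n\theta)\sin\theta\,d\theta\right)\vol
=(2n+1)\binom{2n}{n}\frac{2n^2-1}{4n^2-1}\vol .
\]
This is the stated formula. Its values for $n=3$ and $n=4$ are $20\cdot\frac{17}{5}=68$ and $70\cdot\frac{31}{7}=310$.
\end{proof}

\section{Three-forms in dimension eight}

The recursion \eqref{eq:recursion} only gives $\kappa(3,5)\leq8$. Two parity arguments produce a frame in which the sharp bound can be read off.

\begin{proof}[Proof of Theorem~\ref{thm:seven}]
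Let $\alpha\in\ext^3\R^8$ with $\|\alpha\|\leq1$. We begin by finding a $6$-dimensional subspace on which $\alpha$ is small. Define a quadratic map $K\colon\R^8\to\R^8$ by
\[
\iota_{K(v)}\vol=\alpha\wedge\iota_v\alpha\wedge\iota_v\alpha .
\]
There is a unit vector $v$ with $K(v)\in\R v$. Indeed, otherwise $K/|K|$ would be a smooth self-map of $S^7$ that sends no point to its antipode. It would then be homotopic to the identity and have degree one. But $K(-v)=K(v)$, so the preimages of a regular value come in pairs and the degree is even.

For this $v$, since $\iota_v\iota_v\alpha=0$, we get
\[
(\iota_v\alpha)^3=\iota_v(\alpha\wedge\iota_v\alpha\wedge\iota_v\alpha)=\iota_v\iota_{K(v)}\vol=0 .
\]
Thus $\iota_v\alpha=\lambda_1E_1\wedge E_2+\lambda_2E_3\wedge E_4$ for orthonormal covectors $E_1,\dots,E_4$ that vanish on $v$. The subspace $W\coloneqq\ker E_1\cap\ker E_3$ has dimension $6$ and contains $v$, and $\iota_v\alpha$ restricts to zero on it. So $\alpha|_W$ has the same Euclidean norm as its restriction to the $5$-dimensional space $W\cap v^\perp$, and
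\[
\bigl|\alpha|_W\bigr|^2\leq\kappa(3,2)=2 .
\]

Next, $w\mapsto\bigl((\iota_w\alpha)|_W\bigr)^3\in\ext^6W\cong\R$ is an odd continuous function on the unit circle of $W^\perp$. Let $w$ be one of its zeros. By \eqref{eq:two_forms},
\[
\bigl|(\iota_w\alpha)|_W\bigr|^2\leq2 .
\]

Complete $w$ to an orthonormal basis $w,w'$ of $W^\perp$. Since $\iota_{w'}\alpha$ is a $2$-form on a space of dimension $7$, we have $|\iota_{w'}\alpha|^2\leq3$. Adding up the three parts,
\[
|\alpha|^2=|\iota_{w'}\alpha|^2+\bigl|(\iota_w\alpha)|_W\bigr|^2+\bigl|\alpha|_W\bigr|^2\leq3+2+2=7 .
\]
Equality holds for the associative calibration on $\R^7\subset\R^8$, which has seven nonzero coefficients, all equal to $\pm1$ (see \cite{HL}).
\end{proof}

Combining Theorem~\ref{thm:seven} with \eqref{eq:recursion}, we obtain the following bounds in codegree $5$:
\begin{equation}
\label{eq:table}
\renewcommand{\arraystretch}{1.3}
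\begin{array}{c|cccccc}
j&0&1&2&3&4&5\\ \hline
\kappa(j,5)\leq{}&1&1&3&7&\frac{63}{4}&\frac{63}{2}\\
2^j&1&2&4&8&16&32
\end{array}
\end{equation}
What we need is that the middle row never exceeds the last. With $8$ in place of $7$, the two final entries would be $18$ and $36$, and this would fail.

\section{Products of calibrations}

The following proposition converts bounds for Euclidean norms into the weighted inequality that underlies \eqref{eq:federer}.

\begin{Prop}
\label{prop:weighted}
Let $k,l\geq0$, and suppose that some $q\in(0,1)$ satisfies
\begin{equation}
\label{eq:criterion}
\kappa(j,l)\leq q^{-j}\quad(0\leq j\leq k),\qquad
\kappa(j,k)\leq(1-q)^{-j}\quad(0\leq j\leq l).
\end{equation}
Let $\alpha\in\ext^k\R^{k+l}$ and $\beta\in\ext^l\R^{k+l}$ have comass at most one, and let $c_i,s_i\geq0$ with $c_i^2+s_i^2=1$ for $i=1,\dots,k+l$. Then
\[
\sum_{|I|=k}|\alpha_I|\,|\beta_{I^c}|\,c_I\,s_{I^c}\leq1 .
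\]
\end{Prop}

\begin{proof}
Set $a_i\coloneqq c_i^2/q$ and $b_i\coloneqq s_i^2/(1-q)$, so that $qa_i+(1-q)b_i=1$. Divide the indices into $A\coloneqq\{i:a_i\geq b_i\}$ and $B\coloneqq\{i:a_i<b_i\}$, and put $d_i\coloneqq|a_i-b_i|$. We will charge the weights indexed by $A$ to $\alpha$ and those indexed by $B$ to $\beta$. With
\[
w_A(I)\coloneqq a_{A\cap I}\,b_{A\setminus I},\qquad w_B(I)\coloneqq a_{B\cap I}\,b_{B\setminus I},
\]
we have
\begin{equation}
\label{eq:factor}
(c_Is_{I^c})^2=q^k(1-q)^l\,w_A(I)\,w_B(I).
\end{equation}
Since $a_i=b_i+d_i$ for $i\in A$, expanding the product gives
\[
w_A(I)=\sum_{S\subset A\cap I}d_S\,b_{A\setminus S}.
\]
All terms are nonnegative. By \eqref{eq:contraction} and \eqref{eq:criterion}, $\sum_{I\supset S}\alpha_I^2\leq q^{|S|-k}$. This also holds for $|S|>k$, when the sum is empty. Therefore
\[
\sum_I\alpha_I^2\,w_A(I)\leq q^{-k}\sum_{S\subset A}q^{|S|}d_S\,b_{A\setminus S}=q^{-k}\prod_{i\in A}(b_i+qd_i)=q^{-k}.
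\]
In the same way, $b_i=a_i+d_i$ for $i\in B$ gives $w_B(I)=\sum_{S\subset B\cap I^c}d_S\,a_{B\setminus S}$, and
\[
\sum_I\beta_{I^c}^2\,w_B(I)\leq(1-q)^{-l}\prod_{i\in B}\bigl(a_i+(1-q)d_i\bigr)=(1-q)^{-l}.
\]
The claim now follows from \eqref{eq:factor} and the Cauchy--Schwarz inequality.
\end{proof}

\begin{Lem}
\label{lem:admissible}
Condition \eqref{eq:criterion} can be satisfied if $k,l\leq5$, and also if one of $k,l$ is at most $3$ and the other at most $7$.
\end{Lem}

\begin{proof}
Since $\kappa$ is monotone, the condition persists when $k$ or $l$ is decreased. It also persists when $k$ and $l$ are interchanged and $q$ is replaced by $1-q$. For $(k,l)=(5,5)$, take $q=\frac12$ and use \eqref{eq:table}.

For $(k,l)=(3,7)$, take $q=\frac25$. We have $\kappa(2,7)=4<(\frac52)^2$, and \eqref{eq:recursion} gives $\kappa(3,7)\leq\frac{40}3<(\frac52)^3$. For $j=2,\dots,7$, the numbers $\kappa(j,3)$ are at most $2,4,7,7,\frac{40}3,\frac{40}3$, by \eqref{eq:recursion}, Theorem~\ref{thm:seven} and monotonicity. Each is less than $(\frac53)^j$.
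\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:general} and~\ref{thm:threshold}]
(1) Evaluation on products of planes shows that $\|\alpha\times\beta\|\geq\|\alpha\|\|\beta\|$. For the converse, assume $\|\alpha\|=\|\beta\|=1$ and fix $\xi\in\bG(\R^m\times\R^n,k+l)$.

We use the canonical form of a plane relative to a subspace, as in \cite{HL,M}. Choose an oriented orthonormal basis $(x_i,y_i)$, $i=1,\dots,k+l$, of $\xi$ that diagonalizes the quadratic form $(x,y)\mapsto|x|^2$. Then the $x_i$ are pairwise orthogonal, and so are the $y_i$. Put $c_i\coloneqq|x_i|$ and $s_i\coloneqq|y_i|$, and divide the indices into
\[
U\coloneqq\{i:s_i=0\},\qquad V\coloneqq\{i:c_i=0\},\qquad M\coloneqq\{i:c_is_i>0\}.
\]
The vectors $e_i\coloneqq x_i/c_i$ for $i\notin V$ are orthonormal in $\R^m$, and the vectors $f_i\coloneqq y_i/s_i$ for $i\notin U$ are orthonormal in $\R^n$. In particular, $|V|\geq k+l-m$ and $|U|\geq k+l-n$, so that
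\[
k'\coloneqq k-|U|\leq k_0,\qquad l'\coloneqq l-|V|\leq l_0,\qquad|M|=k'+l'.
\]

In the expansion of $(\alpha\times\beta)(\xi)$, a term can be nonzero only if all indices in $U$ go to $\alpha$ and all indices in $V$ go to $\beta$. We may therefore assume $k',l'\geq0$. Writing $e_J$ and $f_J$ for wedge products in increasing order, we obtain
\[
|(\alpha\times\beta)(\xi)|\leq\sum_{I\subset M,\ |I|=k'}|\alpha(e_U\wedge e_I)|\,|\beta(f_V\wedge f_{M\setminus I})|\,c_I\,s_{M\setminus I}.
\]
The numbers $\alpha(e_U\wedge e_I)$ are the coefficients of a $k'$-form on $\R^{k'+l'}$ of comass at most one, since it arises from $\alpha$ by contraction and restriction. Likewise, the numbers $\beta(f_V\wedge f_J)$ are the coefficients of an $l'$-form of comass at most one. By Lemma~\ref{lem:admissible}, Proposition~\ref{prop:weighted} applies to $(k',l')$ and bounds the sum by one.

(2) The hypothesis says that $k,l\geq6$, $m\geq k+6$ and $n\geq l+6$. Place $\Psi_3$ on the first twelve coordinates and set
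\[
\alpha\coloneqq\Psi_3\wedge E_{13}\wedges E_{k+6}\in\ext^k\R^m,\qquad
\beta\coloneqq\Psi_3\wedge E_{13}\wedges E_{l+6}\in\ext^l\R^n .
\]
Since \eqref{eq:federer} holds when one factor is simple \cite[\S1.8.4]{F}, both forms have comass one. For the same reason, $\|\alpha\times\beta\|=\|\Psi_3\times\Psi_3\|$, which is at least $\frac{68}{64}$ by \eqref{eq:diagonal} and Theorem~\ref{thm:main}.

Finally, if $(k,m)=(l,n)$, then $k_0=l_0=\min\{k,n-k\}$. One of the two parts then always applies, which proves Theorem~\ref{thm:threshold}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:consequences}]
For (1), the product of the two calibrations is closed, has pointwise comass at most one by Theorem~\ref{thm:general}, and restricts to the volume form of the product submanifold.

For (2), denote the mass also by $\|\cdot\|$. The inequality $\|\xi\wedge\eta\|\leq\|\xi\|\|\eta\|$ always holds \cite[\S1.8.1]{F}. Choose $\alpha$ and $\beta$ of comass one with $\alpha(\xi)=\|\xi\|$ and $\beta(\eta)=\|\eta\|$. Then $\alpha\times\beta$ has comass one, so $\|\xi\wedge\eta\|\geq(\alpha\times\beta)(\xi\wedge\eta)=\|\xi\|\|\eta\|$.

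For (3), note that $k_0+l_0\leq m\leq9$. If $\min\{k_0,l_0\}\leq2$, one factor has degree or codegree at most $2$, and \cite[Theorem~5.1]{M} applies. All other cases fall under Theorem~\ref{thm:general}(1).
\end{proof}

\begin{Rem}
Two questions are not settled here. We do not know the exact values of $\mathrm{Wirt}_6$ and $\mathrm{Wirt}_8$. Also, Theorem~\ref{thm:general} leaves a gap for factors of different degrees. Among the pairs $k\leq l$ with $k+l\leq11$, it covers, together with Morgan's theorem, all but $(4,6)$, $(3,8)$, $(4,7)$ and $(5,6)$. So if different degrees are allowed, the least $m$ for which \eqref{eq:federer} can fail is $10$, $11$ or $12$.
\end{Rem}

\end{document}
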